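# Full C\*-algebras of icc groups and the Haagerup property

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We show that a group with infinite conjugacy classes and the Haagerup property need not have a primitive full C\*-algebra. For a subring R of ℚ, the algebra C\*(PSL₂(R)) is primitive only when R = ℤ. More precisely, for a lattice in a product of two groups satisfying a spectral gap condition, we identify an open neighbourhood U of the unit representation in the unitary dual. In our examples, the corresponding ideal of the full C\*-algebra is Morita equivalent to C₀(U).

**RÉSUMÉ.** La C\*-algèbre pleine d'un groupe à classes de conjugaison infinies ayant la propriété de Haagerup n'est pas toujours primitive. C'est ce que montrent PSL₂(ℤ[1/p]), PSL₂(ℚ) et les groupes modulaires de Hilbert.

I. Introduction.
II. Reminders on unitary duals and on induction.
III. The gap hypothesis.
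IV. An estimate mixing the two factors.
V. The main theorem for general products.
VI. The main theorem for Gelfand pairs.
VII. Case of a subring of ℚ and case of a lattice in a semisimple group.
VIII. An application to functions of positive type.

## I. Introduction

Let Γ be a countable group. Its *full C\*-algebra* C\*(Γ) is the completion of ℂ[Γ] for the largest C\*-norm, so that its representations are the unitary representations of Γ. It is *primitive* if it has a faithful irreducible representation. Equivalently, some irreducible representation of Γ weakly contains all the others.

The group Γ is *icc* if it is infinite and every element other than 1 has infinitely many conjugates. A finite conjugacy class other than {1} gives a non-scalar central element of C\*(Γ). Hence, for Γ ≠ {1}, primitivity forces Γ to be icc. De la Harpe [Harp–07] raised the problem of deciding which non-amenable icc groups have a primitive full C\*-algebra.

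**Known cases.** *The algebra C\*(Γ) is primitive if Γ is amenable and icc* [Murp–03], *if Γ is free non-abelian* [Yosh–51, Choi–80], *if Γ = PSL₂(ℤ)* [BeOm–12], *and for many other free products* [BeOm–11, DyTo–14]. *It is not primitive if Γ is an infinite group with property (T)* [BeOm–12].

The obstruction in the last case is an isolated point of the dual. Property (T) relative to an infinite normal subgroup gives a similar obstruction. Both are excluded by the *Haagerup property*, which asks that the unit representation be weakly contained in a representation with coefficients vanishing at infinity. Amenable groups, free groups and PSL₂(ℤ) have this property.

The natural next case of the problem is therefore whether every icc group with the Haagerup property has a primitive full C\*-algebra. Our purpose is to show that the answer is negative.

**Theorem.** *Let Γ be one of the following groups:*

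*(a) PSL₂(R) = SL₂(R)/{±1}, where R is a subring of ℚ other than ℤ;*

*(b) an irreducible lattice in a product of at least two centre-free connected simple Lie groups, each locally isomorphic to some SO(n,1) or SU(n,1);*

*(c) a congruence subgroup of the group of Hamilton quaternions of norm 1 over ℤ[1/pℓ], taken modulo its centre, where p and ℓ are distinct odd primes.*

*Then Γ is icc and has the Haagerup property. The algebra C\*(Γ) has an ideal Morita equivalent to C₀(U), where U is an infinite locally compact Hausdorff space. In particular C\*(Γ) is not primitive.*

Thus the theorem of Bédos and Omland on the modular group is sharp: *for a subring R of ℚ, the algebra C\*(PSL₂(R)) is primitive if and only if R = ℤ.* Family (a) contains the simple group PSL₂(ℚ). The reduced C\*-algebras of the groups in (a) are simple [BeCH–94]. Family (c) contains groups acting freely and cocompactly on a product of two trees. We do not obtain a characterization of primitivity for all groups.

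All these groups are lattices in products G = G₁ × G₂, and the proof compares the duals of Γ and G near the unit representation. This comparison has a history.

- When one factor has property (T), it goes back to Margulis [Marg–91] and to Bekka and Louvet [BeLo–97].
- Shalom [Shal–00] proved an analogue for reduced 1-cohomology, without property (T).
- Bader, Dogon, Glasner and Gorfine [BDGG] recently proved the following for irreducible lattices in semisimple groups of higher rank: a representation with almost invariant vectors has a subrepresentation which extends to the ambient group.

For semisimple groups, the qualitative content of our Proposition 5 is this last theorem, and we claim no novelty for it. Non-primitivity in case (b) can also be deduced from it, together with the arguments of § V. We give a direct proof of Proposition 5 because we want an explicit threshold, and because G₂ is not compactly generated when Γ = PSL₂(ℚ). We have not compared this proof with theirs. The new statements are Theorem 7 and its consequences in §§ VII and VIII.

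## II. Reminders on unitary duals and on induction

Groups are locally compact and second countable. Representations are unitary, continuous, and act on separable Hilbert spaces. For what follows, see [Dixm–69], [BeHV–08, Appendices E and F] and [RaWi–98].

The dual Ĝ of a group G is the set of classes of irreducible representations, with the Fell topology. A point σ lies in the closure of a subset S exactly when σ is weakly contained in the family S. If σ is weakly contained in ρ, then ‖σ(a)‖ ≤ ‖ρ(a)‖ for all a ∈ C\*(G). An irreducible representation weakly contained in ρ ⊕ ρ′ is weakly contained in ρ or in ρ′. Open subsets of Ĝ correspond to closed two-sided ideals of C\*(G). A faithful irreducible representation of C\*(G) is a dense point of Ĝ.

Let Γ be a lattice in G, and let m be the invariant probability measure on X = G/Γ. We write λ⁰ for the representation of G on the space L²₀(X) of functions of mean zero.

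Let π be a representation of Γ on H. The induced representation Π = Ind π acts on the measurable maps ξ : G → H which satisfy ξ(yγ) = π(γ)⁻¹ξ(y) and are square integrable over X. The action is

(Π(g)ξ)(y) = ξ(g⁻¹y).

We write |ξ| for the function y ↦ ‖ξ(y)‖ on X, and M_f for multiplication by f ∈ L^∞(X). We shall use four facts.

(i) Restriction and induction preserve weak containment.

(ii) For a representation σ of G, the representation Ind(σ|_Γ) is the natural one on H_σ ⊗ L²(X), where M_f acts on the second factor. In particular Ind(σ|_Γ) = σ ⊕ (σ ⊗ λ⁰).

(iii) (Mackey's imprimitivity theorem.) An isometry which intertwines Ind π′ with Ind π and commutes with all the M_f is induced by an isometry intertwining π′ with π.

(iv) (Rieffel.) There is a Hilbert C\*(Γ)-module Y, on which C\*(G) acts by adjointable operators, such that Y ⊗_π H = Ind π for every π.

## III. The gap hypothesis

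From now on G = G₁ × G₂, and Γ is a lattice in G. For i = 1, 2 we fix a probability measure μᵢ on Gᵢ of the form ν̌ᵢ ∗ νᵢ. Here νᵢ is an absolutely continuous probability measure and ν̌ᵢ is its image under inversion. Put μ = μ₁ ∗ μ₂ ∈ L¹(G).

For every representation ρ of G, the operators ρ(μ₁) and ρ(μ₂) are commuting positive contractions, and their product is ρ(μ).

**Hypothesis (H).** *There is a number κ ∈ (0,1) such that*

‖(σ ⊗ λ⁰)(μᵢ)‖ ≤ κ

*for i = 1, 2 and for every representation σ of G.*

When (H) holds, we put **θ = κ^{1/8}**, so that κ < θ < 1.

The following criterion is the tensor power argument of Nevo [Nevo–98].

**1. Lemma.** *Suppose that Gᵢ = L × L′ with L non-amenable. Suppose that some tensor power of λ⁰|_L is weakly contained in the regular representation λ_L. Let K ⊂ L and K′ ⊂ L′ be compact subgroups. Then μᵢ can be chosen bi-invariant under K × K′, and such that the inequality in (H) holds for this i and some κ < 1.*

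*Proof.* Take for νᵢ a product of absolutely continuous bi-invariant probability measures of full support on L and L′. Then μᵢ = μ_L × μ_{L′}. We have ‖λ_L(μ_L)‖ < 1 because L is not amenable.

Let k be the exponent of the tensor power in the hypothesis. Put ρ = (σ ⊗ λ⁰)|_L, and let ρ̄ be its conjugate. By Fell's absorption principle, (ρ ⊗ ρ̄)^{⊗k} is weakly contained in λ_L. For a unit vector ξ, Jensen's inequality gives

⟨ρ(μ_L)ξ, ξ⟩^{2k} ≤ ∫ |⟨ρ(g)ξ, ξ⟩|^{2k} dμ_L(g) ≤ ‖λ_L(μ_L)‖.

Hence ‖(σ ⊗ λ⁰)(μᵢ)‖ ≤ ‖ρ(μ_L)‖ ≤ ‖λ_L(μ_L)‖^{1/2k}. □

The next argument is classical; compare [CoSt–91] and [BeLo–97].

**2. Lemma.** *Assume (H). Let σ be an irreducible representation of G with ‖σ(μ)‖ > κ, and let σ′ be any representation of G. Then every bounded operator T which intertwines σ|_Γ with σ′|_Γ intertwines σ with σ′.*

*Proof.* The formula

(T̃ξ)(yΓ) = σ′(y) T σ(y)⁻¹ ξ

defines a bounded operator T̃ : H_σ → L²(X; H_{σ′}). It intertwines σ with σ′ ⊕ (σ′ ⊗ λ⁰).

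Its second component is zero. Otherwise σ would be a subrepresentation of σ′ ⊗ λ⁰, and then ‖σ(μ)‖ ≤ κ.

So the continuous function T̃ξ is constant on X, equal to Tξ. This says that σ′(y)T = Tσ(y) for all y ∈ G. □

## IV. An estimate mixing the two factors

In this section we assume (H). We write μᵢⁿ for the n-th convolution power of μᵢ. The Markov operator of μᵢ on L²(X) is denoted by Aᵢ:

(Aᵢu)(y) = ∫ u(gy) dμᵢ(g).

By (H) with σ trivial, Aᵢ has norm at most κ on L²₀(X).

Let f be a Borel function on X with |f| ≤ 1 and ∫ f dm = 0. For n ≥ 1 and y ∈ X, consider the operator

T_y : L²(G₂, μ₂ⁿ) → L²(G₁, μ₁ⁿ) with kernel (g, h) ↦ f(ghy).

Clearly ‖T_y‖ ≤ 1. We bound ‖T_y‖ by the Schatten 4-norm, which is the box norm of the theory of quasirandom graphs [Gowe–06].

**3. Lemma.** *We have ∫_X ‖T_y‖⁴ dm(y) ≤ 2κ^{2n}.*

*Proof.* For g ∈ G₁ put f_g(y) = f(gy). For g, g′ ∈ G₁, let u_{g,g′} be the product of f_g with the complex conjugate of f_{g′}.

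Since G₁ and G₂ commute, the kernel of T_y T_y\* at (g, g′) is (A₂ⁿ u_{g,g′})(y). Also ‖T_y‖⁴ is at most the square of the Hilbert–Schmidt norm of T_y T_y\*. Therefore

∫_X ‖T_y‖⁴ dm(y) ≤ ∬ ‖A₂ⁿ u_{g,g′}‖₂² dμ₁ⁿ(g) dμ₁ⁿ(g′).

Split u_{g,g′} into its mean and its part of mean zero. Since |u_{g,g′}| ≤ 1, we get

‖A₂ⁿ u_{g,g′}‖₂² ≤ |⟨f_g, f_{g′}⟩|² + κ^{2n}.

Finally, by (H) with σ = λ⁰,

∬ |⟨f_g, f_{g′}⟩|² dμ₁ⁿ(g) dμ₁ⁿ(g′) = ‖(λ⁰ ⊗ λ⁰)(μ₁)ⁿ (f ⊗ f̄)‖² ≤ κ^{2n}. □

**4. Proposition.** *Let π be any representation of Γ, and let Π = Ind π. For every f ∈ L^∞(X) of mean zero and every n ≥ 1,*

‖Π(μ₁)^{2n} M_f Π(μ₂)^{2n}‖ ≤ 5 κ^{n/2} ‖f‖_∞.

*Proof.* We may assume that f is Borel with |f| ≤ 1. Let ξ and η be unit vectors, and put

ξ₁ = Π(μ₂)ⁿξ, η₁ = Π(μ₁)ⁿη.

The number to be bounded is

I = ⟨M_f Π(μ₂)ⁿξ₁, Π(μ₁)ⁿη₁⟩ = ∬ ∫_X f(x) ⟨ξ₁(h⁻¹x), η₁(g⁻¹x)⟩ dm(x) dμ₁ⁿ(g) dμ₂ⁿ(h).

For fixed g ∈ G₁ and h ∈ G₂, substitute x = ghy. As g and h commute, this gives

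I = ∫_X [ ∬ f(ghy) ⟨ξ₁(gy), η₁(hy)⟩ dμ₁ⁿ(g) dμ₂ⁿ(h) ] dm(y).

Fix a representative of y in G. In the bracket, ξ₁(gy) depends only on g, and η₁(hy) depends only on h. Expand both in an orthonormal basis of H and apply the Cauchy–Schwarz inequality. The bracket then has modulus at most ‖T_y‖ a(y) b(y), where

a = (A₁ⁿ|ξ₁|²)^{1/2}, b = (A₂ⁿ|η₁|²)^{1/2}.

We now show that a and b are almost bounded by 1. Pointwise, |ξ₁| ≤ A₂ⁿ|ξ|. The function |ξ| has mean at most 1 and L²-norm 1. Hence |ξ₁| ≤ 1 + r for some function r ≥ 0 with ‖r‖₂ ≤ κⁿ.

By Minkowski's inequality, a ≤ 1 + a′ with a′ = (A₁ⁿ r²)^{1/2}. Since m is invariant, ‖a′‖₂ = ‖r‖₂ ≤ κⁿ. In the same way, b ≤ 1 + b′ with ‖b′‖₂ ≤ κⁿ.

Using ‖T_y‖ ≤ 1 and Lemma 3, we obtain

|I| ≤ ∫ ‖T_y‖ dm + ‖a′‖₁ + ‖b′‖₁ + ‖a′‖₂‖b′‖₂ ≤ 2^{1/4}κ^{n/2} + 3κⁿ ≤ 5κ^{n/2}. □

## V. The main theorem for general products

**5. Proposition.** *Assume (H). Let π be a representation of Γ with ‖(Ind π)(μ)‖ > θ. Then there is a representation σ of G such that ‖σ(μ)‖ > θ and σ|_Γ is contained in π.*

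*Proof.* Put Π = Ind π. Choose c > θ such that the spectral subspace E of Π(μ) for [c, 1] is non-zero. Let Eᵢ be the spectral subspace of Π(μᵢ) for [c, 1].

The operators Π(μ₁) and Π(μ₂) are commuting positive contractions with product Π(μ), so E ⊂ E₁ ∩ E₂. Moreover E₂ is invariant under G₁, and E₁ is invariant under G₂.

Let f ∈ L^∞(X) have mean zero, and let ξ ∈ E₂ and η ∈ E₁. For each n we can write

ξ = Π(μ₂)^{2n}ξₙ, η = Π(μ₁)^{2n}ηₙ,

with ‖ξₙ‖ ≤ c^{−2n}‖ξ‖ and ‖ηₙ‖ ≤ c^{−2n}‖η‖. By Proposition 4,

|⟨M_f ξ, η⟩| ≤ 5 (κ^{1/2}c^{−4})ⁿ ‖f‖_∞ ‖ξ‖ ‖η‖.

Since c⁴ > θ⁴ = κ^{1/2}, the right-hand side tends to 0. Thus

(1) ⟨M_f ξ, η⟩ = 0 for all ξ ∈ E₂, η ∈ E₁ and f of mean zero.

Now let ξ, η ∈ E, and let g = g₁g₂ and g′ = g₁′g₂′ be elements of G. Apply the unitary Π(g₁′g₂)⁻¹ to both arguments of the inner product. We obtain

⟨M_f Π(g)ξ, Π(g′)η⟩ = ⟨M_{f′} Π(g₁′⁻¹g₁)ξ, Π(g₂⁻¹g₂′)η⟩,

where f′ is a translate of f. The two vectors on the right lie in E₂ and E₁ respectively, so this number vanishes by (1).

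Let W be the closed linear span of Π(G)E, and let σ be the representation of G on W. Then ‖σ(μ)‖ ≥ c. We have shown that

⟨M_f ξ, η⟩ = (∫ f dm) ⟨ξ, η⟩ for all ξ, η ∈ W and all f ∈ L^∞(X).

Consequently ξ ⊗ f ↦ M_f ξ extends to an isometry from W ⊗ L²(X) into the space of Π. This isometry commutes with G and with the multiplication operators. By (ii) and (iii) of § II, the representation σ|_Γ is contained in π. □

Put

U_G = {σ ∈ Ĝ : ‖σ(μ)‖ > θ},

U_Γ = {π ∈ Γ̂ : ‖(Ind π)(μ)‖ > θ}.

Both sets contain the unit representation. Both are open, because their complements are closed under weak containment; for U_Γ this uses (i) of § II.

**6. Theorem.** *Assume (H). Then restriction to Γ is a homeomorphism from U_G onto U_Γ.*

*Proof.* Let σ ∈ U_G. By Lemma 2, σ|_Γ is irreducible and determines the class of σ. It belongs to U_Γ because Ind(σ|_Γ) contains σ. So restriction is an injective map U_G → U_Γ.

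Let π ∈ U_Γ. By Proposition 5, π contains σ|_Γ for some σ with ‖σ(μ)‖ > θ. As π is irreducible, π = σ|_Γ, and σ is irreducible too. So the map is onto.

Let S ⊂ U_G and σ ∈ U_G. Let ρ be the direct sum of a countable dense subset of S. If σ is weakly contained in ρ, then σ|_Γ is weakly contained in ρ|_Γ.

Conversely, suppose that σ|_Γ is weakly contained in ρ|_Γ. After induction, σ is weakly contained in ρ ⊕ (ρ ⊗ λ⁰). It is not weakly contained in the second summand, since

‖(ρ ⊗ λ⁰)(μ)‖ ≤ κ < ‖σ(μ)‖.

Hence it is weakly contained in ρ. The bijection therefore preserves closures in both directions. □

## VI. The main theorem for Gelfand pairs

Let K be a compact subgroup of G. Recall that (G, K) is a *Gelfand pair* if the convolution algebra of K-bi-invariant functions is commutative. In that case every irreducible representation of G has at most one line of K-fixed vectors.

**7. Theorem.** *Assume (H). Assume also that μ is bi-invariant under a compact subgroup K such that (G, K) is a Gelfand pair. Let J be the ideal of C\*(Γ) with spectrum U_Γ.*

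*(i) The space U_Γ is Hausdorff, and J is Morita equivalent to C₀(U_Γ). In particular, π(J) is the algebra of compact operators for every π ∈ U_Γ.*

*(ii) If Γ ≠ {1}, then C\*(Γ) is not primitive.*

*(iii) If G does not have property (T), then U_Γ is infinite, and C\*(Γ) has infinitely many non-zero ideals which are pairwise orthogonal.*

*Proof.* (i) For π ∈ Γ̂, let E_π be the spectral subspace of (Ind π)(μ) for (θ, 1]. It is zero when π ∉ U_Γ.

When π ∈ U_Γ, Theorem 6 gives π = σ|_Γ with σ ∈ U_G, so that Ind π = σ ⊕ (σ ⊗ λ⁰). The second summand contributes nothing to E_π. The range of σ(μ) consists of K-fixed vectors, so σ(μ) has rank one. Hence dim E_π = 1.

Let h be a continuous function on [0,1] which vanishes on [0, θ] and is positive on (θ, 1]. With Y as in (iv) of § II, let Y₀ be the closure of h(μ)Y. This is a Hilbert C\*(Γ)-module, and

Y₀ ⊗_π H_π = E_π for every π ∈ Γ̂.

The closed ideal spanned by ⟨Y₀, Y₀⟩ therefore has spectrum U_Γ, so it equals J. Thus Y₀ is an imprimitivity bimodule between J and the algebra 𝒦(Y₀) of compact operators of Y₀.

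By the Rieffel correspondence, the spectrum of 𝒦(Y₀) is homeomorphic to U_Γ. Its irreducible representations act on the spaces E_π, so they are all one-dimensional. Hence 𝒦(Y₀) is commutative and isomorphic to C₀(U_Γ). The last assertion holds because a C\*-algebra Morita equivalent to a commutative one is liminal.

(ii) A faithful irreducible representation π of C\*(Γ) is a dense point of Γ̂. It therefore lies in the non-empty open set U_Γ and is dense there. As U_Γ is Hausdorff, U_Γ = {π}. Then π is the unit representation, which is faithful only if Γ = {1}.

(iii) If G does not have property (T), its unit representation is not isolated in Ĝ [BeHV–08, Theorem 1.2.5]. So the Hausdorff space U_G ≅ U_Γ is infinite. It then contains infinitely many pairwise disjoint non-empty open sets. The corresponding ideals are pairwise orthogonal. □

## VII. Case of a subring of ℚ and case of a lattice in a semisimple group

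We need the following known results on spectral gaps.

**Theorem (spectral gaps).**

*(A) Let **G** be SL₂ over ℚ, or the group of Hamilton quaternions of norm 1. Let v be a place of ℚ at which **G**(ℚ_v) is not compact. Then some tensor power of the representation of **G**(ℚ_v) on L²₀(**G**(𝔸)/**G**(ℚ)) is weakly contained in the regular representation.*

*(B) Let Γ be an irreducible lattice in a centre-free connected semisimple Lie group G without compact factors, and let L be a simple factor of G. Then some tensor power of the representation of L on L²₀(G/Γ) is weakly contained in the regular representation.*

For (A), see [GeJa–78] and [Cloz–03]. For (B), see [KeSa–09]. The passage from the decay of coefficients to tensor powers is in [CoHH–88].

We also recall that a Zariski-dense subgroup of a non-trivial connected algebraic group with trivial centre is icc. Indeed, an element with finitely many conjugates has a centralizer of finite index, and this centralizer is again Zariski-dense. Compare [HaPr–07, Proposition 21].

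**8. Proposition.** *The theorem of the introduction holds for the groups of family (a).*

*Proof.* We have R = ℤ[S⁻¹] for a non-empty set S of primes, finite or infinite. Put

G₁ = PSL₂(ℝ), G₂ = ∏′_{p∈S} PSL₂(ℚ_p).

Here PSL₂ means SL₂/{±1}, and the restricted product is taken with respect to the subgroups PSL₂(ℤ_p). The group Γ = PSL₂(R) embeds diagonally as a lattice in G = G₁ × G₂.

By strong approximation, G/Γ is the quotient of SL₂(𝔸)/SL₂(ℚ) by a compact group. This group is the product of the SL₂(ℤ_p) for p ∉ S and of the centres at the other places.

Hence (A) shows that Lemma 1 applies to G₁ with L = G₁. It also applies to G₂ with L = PSL₂(ℚ_p), for one prime p ∈ S. So (H) holds with a measure μ bi-invariant under

K = PSO(2) × ∏_{p∈S} PSL₂(ℤ_p).

By the Cartan decomposition, every double coset of K is symmetric. So (G, K) is a Gelfand pair. The group G does not have property (T), since it maps onto PSL₂(ℝ). Theorem 7 applies.

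Finally, Γ is Zariski-dense in PGL₂, hence icc. It has the Haagerup property by [GuHW–05]. □

*Example.* Let R = ℤ[1/p]. Near the unit representation, the spherical dual of each factor is a half-open interval formed by the complementary series and the unit representation. By Theorem 6, the unit representation of PSL₂(ℤ[1/p]) has an open neighbourhood in the dual which is homeomorphic to [0,1)².

**9. Proposition.** *The theorem of the introduction holds for the groups of families (b) and (c).*

*Proof.* In case (b), let G₁ be one simple factor and G₂ the product of the others. Let K be a maximal compact subgroup of G. Hypothesis (H) follows from (B) and Lemma 1.

In case (c), Γ is a cocompact lattice in G = PSL₂(ℚ_p) × PSL₂(ℚ_ℓ). Take K = PSL₂(ℤ_p) × PSL₂(ℤ_ℓ). By strong approximation, G/Γ is a quotient of the adelic homogeneous space in (A) by a compact group. Hypothesis (H) follows from (A) and Lemma 1.

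In both cases (G, K) is a Gelfand pair. The group G is non-compact and has the Haagerup property [CCJJV–01]. So G does not have property (T), and Γ has the Haagerup property. The group Γ is Zariski-dense in the corresponding adjoint group, hence icc. Theorem 7 applies. □

*Remark.* The restriction on the simple factors in (b) serves only to obtain the Haagerup property and to exclude property (T). By Theorem 7(ii), C\*(Γ) fails to be primitive for every irreducible lattice in a non-simple centre-free connected semisimple Lie group without compact factors.

## VIII. An application to functions of positive type

Glasner and Weiss [GlWe–97] proved a dichotomy for the invariant probability measures on {0,1}^Γ. The ergodic measures form a closed set if Γ has property (T), and a dense set otherwise.

One may ask for the same density among functions of positive type, at least for icc groups with the Haagerup property. It fails for our groups. Recall that a normalized function of positive type is *pure* if its associated representation is irreducible.

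**10. Proposition.** *Let Γ be one of the groups in the theorem of the introduction. Let φ and φ′ be normalized functions of positive type associated with two distinct points π and π′ of U_Γ. Then (φ + φ′)/2 is not a pointwise limit of pure functions of positive type.*

*Proof.* Suppose that pure functions ψⱼ converge pointwise to (φ + φ′)/2. Let πⱼ be the irreducible representation associated with ψⱼ.

Then π ⊕ π′ is weakly contained in the direct sum of every subsequence of (πⱼ). Hence (πⱼ) converges in Γ̂ both to π and to π′. This is impossible, because U_Γ is open and Hausdorff. □
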